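\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dua}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HC}{\mathcal{H}_N}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\RC}{\mathcal{R}_N}
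\newcommand{\BC}{\mathcal{B}}
\newcommand{\Har}{\mathscr{H}^1}
\newcommand{\AF}{\mathfrak{A}}
\newcommand{\hchi}{\widehat\chi}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\jc}{j^{\mathrm c}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Domain and photon statistics of the Pauli--Fierz functional]
{The effective domain and the photon statistics of the
Pauli--Fierz density functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the existence theorem of Csirik, Laestadius, Penz and Tellgren
for the constrained search of the Pauli--Fierz Hamiltonian. Under the
usual ultraviolet condition on the form factor, an optimizer with density
$\rho$ and combined current density $j$ exists if and only if
$\sqrt\rho\in H^1$, $\int|j|^2/\rho<\infty$, and $\curl j$ lies in the
real Hardy space. The same three conditions characterize mixed-state
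$N$-representability in current-density-functional theory, and they give
upper and lower bounds on the kinetic energy that agree up to a universal
constant. The Pauli--Fierz functional differs from the Vignale--Rasolt
functional by $O(e^2)$, uniformly in $(\rho,j)$. Without the extra
ultraviolet condition, we bound all photon correlation functions of every
optimizer pointwise and independently of $(\rho,j)$. In particular,
optimizers and ground states have an exponential moment of the photon
number at every coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum-electrodynamical density-functional theory
\cite{Tokatly,Ruggenthaler} aims to compute how the quantized
electromagnetic field affects molecules and solids, for instance inside an
optical cavity. The underlying model is the Pauli--Fierz Hamiltonian
\cite{Spohn}. Csirik, Laestadius, Penz and Tellgren \cite{CLPT} recently
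extended Lieb's convex analysis \cite{Lieb83} to this model. Their
functional $F^{e,\chi}(\rho,j)$ is the least internal energy of an
electron--photon state with density $\rho$ and combined current density
$j$, at coupling $e$ and form factor $\hchi$. Their main theorem
\cite[Theorem~4.8]{CLPT} identifies it with the convex conjugate of the
ground-state energy. It also shows that, \emph{if the functional is
finite}, an optimizer $\Gamma$ exists, and every optimizer satisfies
\begin{equation}\label{old-bound}
 \Tr(\NC\Gamma)\le C_{N,e,\chi}\bigl(1+F^{e,\chi}(\rho,j)\bigr),
\end{equation}
where $\NC$ counts photons. The theorem does not say where the functional
is finite, and it controls only the first moment of $\NC$.

Without photons or currents, the first question has a classical answer:
a density has finite energy exactly when $\sqrt\rho\in H^1$
\cite{Harriman,Lieb83}. For the current-density-functional theory (CDFT)
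of Vignale and Rasolt \cite{VR}, no such characterization was known; see
\cite[Section~2.4]{CLT} and the introduction of \cite{CLPT}. Finiteness of
$\int|j|^2/\rho$ and of $\int\rho|\curl(j/\rho)|$ is necessary
\cite{CLT}. The sufficient conditions of Lieb and Schrader \cite{LS}, of
Tellgren, Kvaal and Helgaker \cite{TKH}, and of
\cite[Corollary~4.7]{CLPT} ask for substantially more regularity.

The second question has been studied for ground states. In the Nelson and
spin-boson models, path measures give exponential moments of the boson
number \cite{BHLMS,HHL}. For the Pauli--Fierz model, the pull-through
formula gives the first moment \cite{BFS,GLL}, and Hiroshima
\cite{Hiroshima} obtained all polynomial moments for one bound electron.
He expected an exponential moment but could not prove it, and we know of
no later proof. These pull-through arguments rely on spatial decay of the
ground state. An optimizer need not decay at any rate and need not be a
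ground state.

In this article we answer both questions for $N$ spinless electrons in
$\RR^3$.

\emph{Representability.} Let $\Har$ be the real Hardy space. We prove
(Theorem~\ref{thm-rep}) that the pairs carried by fermionic mixed states
of finite kinetic energy form exactly the set
\begin{equation}\label{RN}
 \RC=\Bigl\{(\rho,j):\ \rho\ge0,\ \int\rho=N,\ \sqrt\rho\in H^1,\
 \int\frac{|j|^2}{\rho}<\infty,\ \curl j\in\Har\Bigr\}.
\end{equation}
The density may be unbounded and may vanish on an arbitrary set.
Necessity of the last condition follows from the div--curl lemma of
Coifman, Lions, Meyer and Semmes \cite{CLMS}. The dual role of BMO for
magnetic forms was found by Maz'ya and Verbitsky \cite{MV}. Our
contribution is sufficiency. The new estimate behind it says that cutting
$j$ along the dyadic level sets of $\sqrt\rho$ produces pieces whose curls
are summable in $\Har$. Each piece is then treated by known tools: the
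decomposition of a Hardy field into Jacobians \cite{CLMS,LM}, coherent
states as in \cite[Lemma~C.3]{CLPT}, and the layered Fermi seas of Lewin,
Lieb and Seiringer \cite{LLS}.

\emph{Existence of optimizers and the zero-coupling limit.} If
$\sqrt\omega\,\hchi\in L^2$, as holds for the hard cutoff, then
$F^{e,\chi}$ lies within $Ce^2$ of the Vignale--Rasolt functional
$F_\VR$, uniformly in $(\rho,j)$ (Theorem~\ref{thm-compare}). This
improves the pointwise and Mosco convergence of
\cite[Theorem~4.18]{CLPT}. Consequently, an optimizer exists if and only
if $(\rho,j)\in\RC$ (Theorem~\ref{thm-exist}). Some ultraviolet condition
is necessary for this (Proposition~\ref{prop-uv}).

\emph{Photon statistics.} For every form factor allowed in \cite{CLPT},
the $m$-photon correlation function of every optimizer obeys
\[
 n^{(m)}_\Gamma(z_1,\dots,z_m)\le
 m!\prod_{i=1}^mC_Ne^2|\hchi(k_i)|^2\Bigl(1+\frac1{|k_i|}\Bigr),
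 \qquad z_i=(k_i,\lambda_i)
\]
(Theorem~\ref{thm-stat}). This replaces \eqref{old-bound} by an
exponential moment bound that does not involve $(\rho,j)$. We use the
higher-order pull-through formula, as Hiroshima does. In place of spatial
decay, we use a bound on the current operator that is uniform in the
external potentials, deduced from the current shift of \cite{CLPT}.

\emph{Organization of the paper.} Sections~\ref{sec-prelim}
and~\ref{sec-qed} fix the setting and state what we import from
\cite{CLPT}. Section~\ref{sec-main} contains the results and
Section~\ref{sec-proofs} their proofs. The appendices supply the
Hardy-space estimates and the pull-through formula.

\section{Preliminary notions}\label{sec-prelim}

Inner products are antilinear in the first argument. The letter $C$
denotes a constant that may change from line to line.

\subsection{Fock space and correlation functions}

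Photon variables are $z=(k,\lambda)\in Z=\RR^3\times\{1,2\}$, with
frequency $\omega(z)=|k|$. Let $\mathcal F$ be the bosonic Fock space over
$L^2(Z)$, and put $\HC=\bigwedge^NL^2(\RR^3)\otimes\mathcal F$. For
$\psi\in\HC$ with $M$-photon components $\psi^{(M)}$, define $a(z)\psi$
for almost every $z$ by
\[
 (a(z)\psi)^{(M)}=\sqrt{M+1}\,\psi^{(M+1)}(z,\cdot).
\]
Its norm may be infinite. The smeared operator is
$a(f)=\int\overline{f(z)}a(z)\dd z$, with adjoint $a^\dag(f)$. We write
$\NC_B$ for the number of photons in a measurable set $B\subset Z$, and
$\NC=\NC_Z$. The \emph{correlation functions} of a density matrix
$\Gamma=\sum_\alpha p_\alpha|\Psi_\alpha\rangle\langle\Psi_\alpha|$ are
\[
 n^{(m)}_\Gamma(z_1,\dots,z_m)
 =\sum_\alpha p_\alpha\|a(z_1)\cdots a(z_m)\Psi_\alpha\|^2.
\]
Summing over photon sectors gives
\begin{equation}\label{factorial}
 \int_{B^m}n^{(m)}_\Gamma=m!\,\Tr\Bigl(\binom{\NC_B}{m}\Gamma\Bigr).
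\end{equation}

\subsection{The Hardy space}

Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$ and
$\varphi>0$ on $\{|x|\le\frac12\}$, and put
$\varphi_r=r^{-3}\varphi(\cdot/r)$. For a vector-valued tempered
distribution $b$ on $\RR^3$, set
\[
 \MC b=\sup_{r>0}|\varphi_r*b|,\qquad \|b\|_{\Har}=\|\MC b\|_1.
\]
The Hardy space $\Har$ consists of the $b$ for which this norm is finite.
It is contained in $L^1$. We use its atomic decomposition
\cite[Chapter~III]{Stein}: every $b\in\Har$ is an $L^1$-convergent sum
\begin{equation}\label{atoms}
 b=\sum_i\lambda_ib_i,\qquad \sum_i|\lambda_i|\le C\|b\|_{\Har},
\end{equation}
where $b_i$ is supported in a ball $B_i$, $|b_i|\le|B_i|^{-1}$, and
$\int b_i=0$.

\subsection{One-particle density matrices}

Let $\gamma=\sum_i|\phi_i\rangle\langle\phi_i|$ be an operator on
$L^2(\RR^3)$ with $\sum_i\|\phi_i\|_{H^1}^2<\infty$. The quantities
\[
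 \rho_\gamma=\sum_i|\phi_i|^2,\qquad
 j_\gamma=\sum_i\Im(\overline{\phi_i}\nabla\phi_i),\qquad
 \Tr(-\Delta\gamma)=\sum_i\|\nabla\phi_i\|_2^2
\]
do not depend on the decomposition, which may also be an integral. The
kinetic energy functional is
\[
 T(\rho,j)=\inf\{\Tr(-\Delta\gamma):\ 0\le\gamma\le1,\
 \rho_\gamma=\rho,\ j_\gamma=j\},
\]
with $\inf\emptyset=+\infty$. The functional $F_\VR(\rho,j)$ is the
infimum of the kinetic plus Coulomb energy over fermionic $N$-particle
density matrices with density $\rho$ and paramagnetic current $j$. If
$\int\rho=N$, then
\begin{equation}\label{T-VR}
 \tfrac12T\le F_\VR\le\tfrac12T+E_{\mathrm H}(\rho),\qquad
 E_{\mathrm H}(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y.
\end{equation}
The upper bound is Lieb's variational principle \cite{Lieb81}: each
$0\le\gamma\le1$ of trace $N$ is the one-particle density matrix of an
$N$-fermion state whose Coulomb energy is at most
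$E_{\mathrm H}(\rho_\gamma)$.

\section{Nonrelativistic quantum electrodynamics}\label{sec-qed}

\subsection{The Pauli--Fierz Hamiltonian}

We adopt the model of \cite[Section~3]{CLPT}. Throughout, $e\ge0$ and
\begin{equation}\label{form-factor}
 \hchi(k)=\overline{\hchi(-k)},\qquad
 \hchi\in L^2(\RR^3),\qquad \hchi/\sqrt\omega\in L^2(\RR^3).
\end{equation}
The hard cutoff is $\hchi(k)=|k|^{-1/2}\one_{\{|k|\le\Lambda\}}$. With
real orthonormal polarization vectors $\epsilon_\lambda(k)\perp k$, put
\[
 G_x(z)=2^{-1/2}\hchi(-k)e^{-\ii k\cdot x}\epsilon_\lambda(k),\qquad
 \AF(x)=a^\dag(G_x)+a(G_x),
\]
and let $H_\rad=\int\omega(z)a^\dag(z)a(z)\dd z$. Let
$X=L^1\cap L^3$ and $Y=(L^1\cap L^{3/2})^3$. For real potentials
$v\in X^*=L^{3/2}+L^\infty$ and $A\in Y^*=(L^3+L^\infty)^3$, define
\begin{gather*}
 V_n=-\ii\nabla_{x_n}+A(x_n)-e\AF(x_n),\\
 H_e^{v,A}=\sum_{n=1}^N\Bigl(\frac12V_n^2+v(x_n)\Bigr)
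 +\sum_{n<m}\frac1{|x_n-x_m|}+H_\rad.
\end{gather*}
This operator is self-adjoint and bounded below. Its form domain is
\[
 \QC=\{\psi\in\HC:\ \nabla_{x_n}\psi\in L^2\text{ for all }n,\
 H_\rad^{1/2}\psi\in\HC\},
\]
its form norm is equivalent to the natural norm of $\QC$, and each $V_n$
is bounded from $\QC$ to $L^2$. We write
$E_e(v,A)=\inf\sigma(H_e^{v,A})$. Expectations and traces are understood
in the form sense.

We need the standard field bound
\begin{equation}\label{field-bound}
 \|(a^\dag(f)+a(f))\psi\|
 \le2\|f/\sqrt\omega\|\,\|H_\rad^{1/2}\psi\|+\|f\|\,\|\psi\|
\end{equation}
and the Weyl operators $W(f)=\exp(a^\dag(f)-a(f))$. If
$f\in D(\sqrt\omega)$, then $W(f)\QC=\QC$ and
\begin{equation}\label{weyl-A}
 W(f)^\dag\AF(x)W(f)=\AF(x)+c_f(x),\qquad c_f(x)=2\Re\dua{G_x}{f}.
\end{equation}
If $f\in D(\omega)$, then also, as forms on $\QC$,
\begin{equation}\label{weyl-H}
 W(f)^\dag H_\rad W(f)
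 =H_\rad+a^\dag(\omega f)+a(\omega f)+\|\sqrt\omega f\|^2;
\end{equation}
see \cite[Appendix~A]{CLPT}.

\subsection{Universal density functionals}

Let $\mathcal D$ be the set of density matrices on $\HC$ with
$\Tr(H_e^{0,0}\Gamma)<\infty$. For $\Gamma\in\mathcal D$, let
$\rho_\Gamma$ be the electron density. The \emph{combined current density}
$\jc_\Gamma$ is defined by
\[
 \int w\cdot\jc_\Gamma
 =\sum_n\Re\Tr\bigl(w(x_n)\cdot(-\ii\nabla_{x_n}-e\AF(x_n))\,\Gamma\bigr)
\]
for bounded real vector fields $w$. Then
$(\rho_\Gamma,\jc_\Gamma)\in X\times Y$ and
\begin{equation}\label{decomp}
 \Tr(H_e^{v,A}\Gamma)=\Tr(H_e^{0,0}\Gamma)
 +\int\bigl(v+\tfrac12|A|^2\bigr)\rho_\Gamma+\int A\cdot\jc_\Gamma.
\end{equation}
For $(\rho,j)\in X\times Y$, set
\begin{equation}\label{F-def}
 F^{e,\chi}(\rho,j)=\inf\{\Tr(H_e^{0,0}\Gamma):\ \Gamma\in\mathcal D,\
 \rho_\Gamma=\rho,\ \jc_\Gamma=j\}.
\end{equation}
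An \emph{optimizer} is a $\Gamma\in\mathcal D$ that attains this infimum.
At $e=0$, tracing out the photons and tensoring with the vacuum show that
$F^{0,\chi}=F_\VR$. We import two results.

\begin{theorem}[{\cite[Theorems~4.8 and~4.10]{CLPT}}]\label{thm-CLPT}
For every $(\rho,j)\in X\times Y$,
\begin{equation}\label{dual}
 F^{e,\chi}(\rho,j)=\sup_{(v,A)\in X^*\times Y^*}
 \Bigl[E_e(v,A)-\int\bigl(v+\tfrac12|A|^2\bigr)\rho-\int A\cdot j\Bigr].
\end{equation}
The infimum \eqref{F-def} is attained when it is finite. Restricting it to
pure states does not change its value.
\end{theorem}

\begin{lemma}[{Current shift, \cite[Lemma~C.2(i)]{CLPT}}]\label{lem-shift}
There is a constant $c_N$, depending only on $N$, with the following
property. For $\Gamma\in\mathcal D$ and
$w\in W^{1,\infty}(\RR^3;\RR^3)$, some $\Gamma_w\in\mathcal D$ has density
$\rho_\Gamma$, combined current density $\jc_\Gamma+\rho_\Gamma w$, and
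\[
 \Tr(H_e^{0,0}\Gamma_w)\le\Tr(H_e^{0,0}\Gamma)+\int w\cdot\jc_\Gamma
 +c_N\bigl(\|w\|_\infty^2+\|\nabla w\|_\infty\bigr).
\]
\end{lemma}

\section{Main results}\label{sec-main}

\subsection{\texorpdfstring{$N$}{N}-representability}

For $0\le\rho\in L^1$ and $j\in L^1(\RR^3;\RR^3)$, put
\[
 \IC(\rho,j)=\int\rho^{5/3}+\int|\nabla\sqrt\rho|^2
 +\int\frac{|j|^2}{\rho}+\|\curl j\|_{\Har}.
\]
Here and in \eqref{RN}, $0/0=0$, and the integral of $|j|^2/\rho$ is
infinite unless $j=0$ almost everywhere on $\{\rho=0\}$. By the Sobolev
and H\"older inequalities, $\RC\subset X\times Y$, and $\IC$ and
$E_{\mathrm H}$ are finite on $\RC$.

\begin{theorem}[Characterization of representable pairs]\label{thm-rep}
There is a universal constant $C$ such that, for all such $\rho$ and $j$,
\begin{equation}\label{two-sided}
 \boxed{C^{-1}\IC(\rho,j)\le T(\rho,j)\le C\,\IC(\rho,j).}
\end{equation}
In particular, for every $N$, $F_\VR(\rho,j)<\infty$ if and only if
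$(\rho,j)\in\RC$.
\end{theorem}

The Hardy space cannot be replaced by $L^1$. A shear flow with a slightly
too sharp profile already fails to be representable.

\begin{proposition}[Integrable vorticity is not enough]\label{prop-shear}
There are a density with $\sqrt\rho\in C_c^\infty$ and $\int\rho=N$, and a
compactly supported $w\in W^{1,1}\cap L^\infty$, such that
$T(\rho,\rho w)=\infty$.
\end{proposition}

Thus the necessary conditions of \cite{CLT} are not sufficient. The
example also contradicts Theorem~3.2 in the arXiv version of \cite{CLT},
which asserts that $\sqrt\rho\in H^1$ and
$\int\rho(|w|^2+|\nabla w|)<\infty$ imply $T(\rho,\rho w)<\infty$. We have
not compared the journal version. The example rests only on the div--curl
estimate of \cite{CLMS}, and nothing below uses that theorem of
\cite{CLT}.

\subsection{Existence of optimizers and the zero-coupling limit}

\begin{theorem}[Uniform comparison with CDFT]\label{thm-compare}
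Suppose that $\sqrt\omega\,\hchi\in L^2$. There is a constant $C_N$,
depending only on $N$, such that for all $e\ge0$, on all of $X\times Y$,
\begin{equation}\label{compare}
 \boxed{F_\VR-C_Ne^2\|\sqrt{1+\omega}\,\hchi\|^2\le F^{e,\chi}
 \le F_\VR+\frac N2e^2\|\hchi\|^2.}
\end{equation}
\end{theorem}

The upper bound is in \cite[Theorem~4.18]{CLPT} and holds for every form
factor. The lower bound is new.

\begin{theorem}[Existence criterion]\label{thm-exist}
Suppose that $\sqrt\omega\,\hchi\in L^2$. For every $e\ge0$ and
$(\rho,j)\in X\times Y$, the following are equivalent.
\begin{enumerate}[(i)]
\item The constrained search at $(\rho,j)$ has an optimizer.
\item Some normalized $\Psi\in\QC$ has density $\rho$ and combined current
density $j$.
\item $(\rho,j)\in\RC$.
\end{enumerate}
In that case, with a universal constant $C$,
\[
 C^{-1}\IC(\rho,j)-C_Ne^2\|\sqrt{1+\omega}\,\hchi\|^2\le F^{e,\chi}(\rho,j)
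 \le C\,\IC(\rho,j)+E_{\mathrm H}(\rho)+\frac N2e^2\|\hchi\|^2.
\]
Under \eqref{form-factor} alone, (iii) still implies (i) and (ii).
\end{theorem}

\begin{proposition}[An ultraviolet condition is needed]\label{prop-uv}
There is a form factor satisfying \eqref{form-factor} such that, for every
$e>0$, $F^{e,\chi}$ is finite at some pair outside $\RC$.
\end{proposition}

We do not claim that $\sqrt\omega\,\hchi\in L^2$ is the weakest possible
condition. We also leave open which pairs come from pure states of the
electrons alone.

\subsection{Properties of optimizers}

\begin{theorem}[Photon statistics]\label{thm-stat}
Assume only \eqref{form-factor}. There is a constant $C_N$, depending only
on $N$, such that with
\[
 \nu(z)=C_Ne^2|\hchi(k)|^2\Bigl(1+\frac1{|k|}\Bigr),\qquad
 M_B=\int_B\nu<\infty,
\]
every optimizer $\Gamma$, at every pair $(\rho,j)$, satisfies
\begin{equation}\label{corr}
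 \boxed{n_\Gamma^{(m)}(z_1,\dots,z_m)\le m!\,\nu(z_1)\cdots\nu(z_m)}
\end{equation}
almost everywhere, for all $m\ge1$. Consequently, for measurable
$B\subset Z$ and $t\ge0$ with $tM_B<1$,
\begin{equation}\label{exp}
 \begin{gathered}
 \Tr(\NC_B\Gamma)\le M_B,\qquad
 \Tr(\one_{\{\NC_B\ge m\}}\Gamma)\le M_B^m,\\
 \Tr\bigl((1+t)^{\NC_B}\Gamma\bigr)\le\frac1{1-tM_B}.
 \end{gathered}
\end{equation}
\end{theorem}

The last bound is the generating function of a single thermal mode with
mean occupation $M_B$. For the hard cutoff, the case $m=1$ of \eqref{corr}
bounds the number of photons per unit frequency by
$8\pi C_Ne^2(1+\omega)$. In \cite[Proposition~4.16]{CLPT}, the infrared
estimate was available only after integration over frequencies.

By \eqref{decomp}, a ground state $\Psi$ of $H_e^{v,A}$ is an optimizer at
its own pair. Hence $\|e^{s\NC}\Psi\|<\infty$ whenever
$(e^{2s}-1)M_Z<1$. This is the exponential moment expected in
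\cite{Hiroshima}, here for every $N$, every coupling, and all potentials
in $X^*\times Y^*$.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-rep}}

For $f\in H^1(\RR^3)$ and $g\in L^2(\RR^3)$, scalar or vector valued,
define
\[
 \OC(f,g)(x)=\sup_{r>0}r^{-4}\int_{B(x,r)}|f(y)-f(x)|\,|g(y)|\dd y.
\]
Lemma~\ref{lem-osc} gives $\|\OC(f,g)\|_1\le C\|\nabla f\|_2\|g\|_2$.

\step{Step 1. The lower bound.}
Let $0\le\gamma=\sum_i|\phi_i\rangle\langle\phi_i|\le1$ represent
$(\rho,j)$. The Lieb--Thirring inequality \cite[Chapter~4]{LiebSeiringer}
gives $\int\rho^{5/3}\le C\Tr(-\Delta\gamma)$. Cauchy--Schwarz applied to
$\sum_i\overline{\phi_i}\nabla\phi_i=\sqrt\rho\,\nabla\sqrt\rho+\ii j$
gives
\[
 \int|\nabla\sqrt\rho|^2+\int\frac{|j|^2}\rho\le\Tr(-\Delta\gamma).
\]
Since $\int(\nabla\varphi_r)(x-y)\times\nabla\phi_i(y)\dd y=0$,
\[
 \varphi_r*\curl j(x)=\sum_i\Im\int(\nabla\varphi_r)(x-y)\times
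 \overline{(\phi_i(y)-\phi_i(x))}\,\nabla\phi_i(y)\dd y.
\]
Thus $\MC\curl j\le C\sum_i\OC(\phi_i,\nabla\phi_i)$, and
$\|\curl j\|_{\Har}\le C\Tr(-\Delta\gamma)$.

\step{Step 2. Cutting the current along level sets.}
Now suppose $\IC(\rho,j)<\infty$. Put $u=\sqrt\rho$ and write $j=uy$,
where $y\in L^2$ vanishes on $\{u=0\}$. We use dyadic truncations of $u$,
in the manner of Maz'ya \cite{Mazya}. Fix a real
$\theta\in C_c^\infty((\frac14,4))$ with $\theta(s)=s^{-2}$ on
$[\frac12,2]$. For $l\in\ZZ$, set
\[
 \theta_l=\theta(2^{-l}u),\qquad E_l=\{2^{l-2}\le u\le2^{l+2}\}.
\]
Each point lies in at most five of the sets $E_l$. Moreover,
$\theta_l\in H^1$ vanishes outside $E_l$, and
$2^l|\nabla\theta_l|\le C|\nabla u|\one_{E_l}$. We claim that
\begin{equation}\label{layers}
 \sum_{l\in\ZZ}\|\curl(\theta_lj)\|_{\Har}
 \le C\|\curl j\|_{\Har}+C\|\nabla u\|_2\|y\|_2.
\end{equation}

For almost every $x$ and all $r>0$,
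\begin{multline}\label{commute}
 \varphi_r*\curl(\theta_lj)(x)=\theta_l(x)\,\varphi_r*\curl j(x)\\
 +\int(\nabla\varphi_r)(x-x')\times
 \bigl(\theta_l(x')-\theta_l(x)\bigr)u(x')y(x')\dd x'.
\end{multline}
If $x\in E_l$, then for almost every $x'$,
\[
 |\theta_l(x')-\theta_l(x)|\,u(x')\le C|u(x')-u(x)|.
\]
For $u(x')\le2^{l+3}$ this follows from the Lipschitz bound on $\theta$.
For $u(x')>2^{l+3}$ it follows from the boundedness of $\theta$, because
then $u(x')\le2|u(x')-u(x)|$. So the integral in \eqref{commute} is
bounded by $C\OC(u,y)(x)$. This case occurs for at most five values of
$l$.

If $x\notin E_l$, then $\theta_l(x)=0$, and the integrand vanishes unless
$x'\in E_l$, where $u(x')\le2^{l+2}$. The integral is then bounded by
$C\OC(2^l\theta_l,\one_{E_l}y)(x)$. Combining the two cases,
\[
 \sum_l\MC\curl(\theta_lj)\le C\MC\curl j+C\OC(u,y)
 +C\sum_l\OC(2^l\theta_l,\one_{E_l}y).
\]
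Integrate, and apply Lemma~\ref{lem-osc} to the last two terms. Since
\[
 \sum_l\|\one_{E_l}\nabla u\|_2\|\one_{E_l}y\|_2\le5\|\nabla u\|_2\|y\|_2,
\]
this proves \eqref{layers}.

\step{Step 3. One multiplier for each level.}
Fix a real $\zeta\in C_c^\infty((\frac12,2))$ with
$\sum_l\zeta(2^{-l}s)^2=1$ for $s>0$, and put $\zeta_l=\zeta(2^{-l}u)$.
The field $w_l=4^{-l}\theta_lj$ lies in $L^2$, and it equals $j/\rho$
wherever $\zeta_l\ne0$. By \eqref{layers}, $\curl w_l\in\Har$.
Lemma~\ref{lem-tag} therefore supplies a field $t_l$ of unit vectors in a
separable Hilbert space, with
\begin{gather*}
 \Im\dua{t_l}{\nabla t_l}=w_l,\qquad
 \|\nabla t_l\|^2=|w_l|^2+\sigma_l,\qquad \sigma_l\ge0,\\
 \int\sigma_l\le C4^{-l}\|\curl(\theta_lj)\|_{\Har}.
\end{gather*}
Let $m_{l\alpha}$ be the components of $2^{-l-1}u\zeta_lt_l$ in an
orthonormal basis. Both $u\zeta_l$ and $t_l$ are bounded and have
gradients in $L^2$, and $u\zeta_l\in L^2$. Hence
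$m_{l\alpha}\in H^1\cap L^\infty$. Using $\Re\dua{t_l}{\nabla t_l}=0$, we
obtain
\begin{equation}\label{m-identities}
 \begin{aligned}
 4^{l+1}\sum_\alpha|m_{l\alpha}|^2&=\rho\zeta_l^2,\\
 4^{l+1}\sum_\alpha\Im(\overline{m_{l\alpha}}\nabla m_{l\alpha})
 &=\zeta_l^2j,\\
 4^{l+1}\sum_\alpha|\nabla m_{l\alpha}|^2
 &=|\nabla(u\zeta_l)|^2+\zeta_l^2|y|^2+\rho\zeta_l^2\sigma_l.
 \end{aligned}
\end{equation}
Wherever $\zeta_l\ne0$ we have $4^{l-1}\le\rho\le4^{l+1}$. In particular,
$\sum_{l,\alpha}|m_{l\alpha}|^2\le1$.

\step{Step 4. The density matrix.}
Let $P_l$ project onto momenta $|p|\le p_l$, where
$p_l^3=6\pi^2\,4^{l+1}$. This Fermi sea has density $4^{l+1}$. Define
\[
 \gamma=\sum_{l,\alpha}m_{l\alpha}P_l\overline{m_{l\alpha}}
 =\sum_{l,\alpha}\int_{|p|\le p_l}
 |m_{l\alpha}e^{\ii p\cdot x}\rangle\langle m_{l\alpha}e^{\ii p\cdot x}|
 \,\frac{\mathrm dp}{(2\pi)^3}.
\]
Then $0\le\gamma\le\sum_{l,\alpha}|m_{l\alpha}|^2\le1$. Terms odd in $p$
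integrate to zero, so \eqref{m-identities} gives $\rho_\gamma=\rho$,
$j_\gamma=j$, and
\[
 \Tr(-\Delta\gamma)=\sum_l\int\Bigl(\frac35p_l^2\rho\zeta_l^2
 +|\nabla(u\zeta_l)|^2+\zeta_l^2|y|^2+\rho\zeta_l^2\sigma_l\Bigr).
\]
Now $p_l^2\zeta_l^2\le C\rho^{2/3}\zeta_l^2$,
$|\nabla(u\zeta_l)|\le C|\nabla u|\one_{E_l}$, and
$\rho\zeta_l^2\le4^{l+1}$. With \eqref{layers}, this yields
\[
 \Tr(-\Delta\gamma)\le\|y\|_2^2+C\Bigl(\int\rho^{5/3}+\|\nabla u\|_2^2
 +\|\nabla u\|_2\|y\|_2+\|\curl j\|_{\Har}\Bigr).
\]
This proves \eqref{two-sided}. The statement about $F_\VR$ follows from
\eqref{T-VR}. \qed

\subsection{Proof of Proposition~\ref{prop-shear}}

Choose $\rho$ equal to a constant $\rho_0>0$ on $B(0,1)$. Choose
$\vartheta\in C_c^\infty(B(0,\frac12))$ equal to one on $B(0,\frac14)$,
and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the coordinate vectors.
Put
\[
 w(x)=\vartheta(x)f(x_1)\mathbf e_2,\qquad
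 f(s)=\frac{\sgn s}{\log(1/|s|)}.
\]
The function $f$ is increasing and absolutely continuous on
$[-\frac12,\frac12]$, so $w\in W^{1,1}\cap L^\infty$. On $B(0,\frac14)$,
the third component of $\curl(\rho w)$ is $\rho_0f'(x_1)\ge0$.

Let $|x|<\frac1{40}$ and $r=8|x_1|>0$. Then $B(x,r)\subset B(0,\frac14)$,
and $B(x,r/2)$ contains the cylinder of points $x'$ with $|x'_1|<|x_1|$
and $|(x'_2-x_2,x'_3-x_3)|<|x_1|$. Integrating over this cylinder gives
\[
 \MC\curl(\rho w)(x)\ge c\,r^{-3}|x_1|^2f(|x_1|)
 =\frac{c'}{|x_1|\log(1/|x_1|)},\qquad c'>0.
\]
This is not integrable near the origin, so $T(\rho,\rho w)=\infty$ by
Step~1 above. \qed

\subsection{Photon bounds at low energy}\label{sec-low}

Fix $e$, $v$ and $A$. Let $K=H_e^{v,A}-E_e(v,A)\ge0$, and let $q$ be its
form on $\QC$. For $\Sigma>0$, put
\[
 \|\psi\|_\Sigma^2=\|\psi\|^2+\Sigma^{-1}q(\psi,\psi).
\]
This norm is nonincreasing in $\Sigma$. For a bounded, Lipschitz,
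divergence-free field $c$, define
\[
 J[c]=\sum_{n=1}^Nc(x_n)\cdot V_n:\QC\to\HC.
\]
Integration by parts gives
$\dua{\phi}{J[c]\psi}=\dua{J[\overline c]\phi}{\psi}$ on $\QC$. We
abbreviate
\begin{gather*}
 J(z)=J[x\mapsto G_x(z)],\qquad
 R(z,z')=\sum_{n=1}^NG_{x_n}(z)\cdot G_{x_n}(z'),\\
 g(z)=|\hchi(k)|\sqrt{1+1/|k|},\qquad
 \beta=\max\{1,2c_N\},\qquad \kappa=(32\beta^2+N)^{1/2}.
\end{gather*}
The dot product in $R$ is bilinear, and
\begin{equation}\label{R-bound}
 \|R(z,z')\|\le\tfrac N2g(z)g(z')\sqrt{\omega(z)\omega(z')}.
\end{equation}

Although $J(z)$ contains the external potential $A$, it can be bounded by
$K$ with a constant that does not. The idea is related to the Lipschitz
dependence of spectral edges on the magnetic field \cite{CP}.

\begin{lemma}[Uniform current bound]\label{lem-current}
For $\phi,\psi\in\QC$ and $\Sigma\ge\omega(z)>0$,
\[
 |\dua{\phi}{J(z)\psi}|
 \le\sqrt2\,\beta g(z)\sqrt{\omega(z)\Sigma}\,
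 \|\phi\|_\Sigma\|\psi\|_\Sigma.
\]
\end{lemma}

\begin{proof}
Let $c$ be either $\epsilon_\lambda(k)\cos(k\cdot x)$ or
$\epsilon_\lambda(k)\sin(k\cdot x)$, and let $\|\psi\|=1$. Then
$\dua{\psi}{J[c]\psi}=\int c\cdot(\jc_\psi+\rho_\psi A)$. Apply
Lemma~\ref{lem-shift} to $\Gamma=|\psi\rangle\langle\psi|$ with
$w=\pm sc$, where $s\ge|k|$. By \eqref{decomp},
\[
 0\le\Tr(K\Gamma_w)\le q(\psi,\psi)\pm s\dua{\psi}{J[c]\psi}
 +c_N(s^2+s|k|).
\]
Hence $|\dua{\psi}{J[c]\psi}|\le\beta s^{-1}(q(\psi,\psi)+s^2)$. We may
choose $s^2=\Sigma(1+|k|)$, since this is at least $|k|^2$. Then
$s^2\ge\Sigma$, so
\[
 |\dua{\psi}{J[c]\psi}|\le\beta\sqrt{\Sigma(1+|k|)}\,\|\psi\|_\Sigma^2.
\]
The form of $J[c]$ is symmetric, so the same bound holds for
$\dua{\phi}{J[c]\psi}$ with $\|\phi\|_\Sigma\|\psi\|_\Sigma$ on the right.
Add the cosine and sine parts of $G_x(z)$, and use
$|\hchi(k)|\sqrt{1+|k|}=g(z)\sqrt{|k|}$.
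\end{proof}

The operator $K$ need not have a ground state, so we work with its low
spectral subspaces. For $0<r<1$, let
$\BC=\{z\in Z:r\le\omega(z)\le1/r\}$.

\begin{lemma}[Correlations of low-energy vectors]\label{lem-low}
Let $0<\delta\le r/4$ and $\psi\in\ran\one_{[0,\delta]}(K)$. For every
$m\ge1$ and almost every $(z_1,\dots,z_m)\in\BC^m$, with
$\Sigma=\sum_i\omega(z_i)$,
\[
 \|a(z_1)\cdots a(z_m)\psi\|_\Sigma^2
 \le\Bigl(1+\frac{3\delta}r\Bigr)\|\psi\|^2\,
 m!\prod_{i=1}^m\kappa^2e^2g(z_i)^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. An exact equation in a larger space.}
Extend all operators to $\HC\otimes\ell^2$, letting them act trivially on
the second factor. Lemma~\ref{lem-current} extends by summation. Put
\[
 \Psi=\bigl(\psi,\ (2/r)K\psi,\ (2/r)^2K^2\psi,\ \dots\bigr),
\]
and let $L$ be $r/2$ times the backward shift on $\ell^2$. Then
$K\Psi=L\Psi$ and $\|L\|=r/2$, and $L$ commutes with every operator acting
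on $\HC$. Since $\delta/r\le\frac14$,
\begin{equation}\label{b0}
 b_0^2:=\|\Psi\|_r^2\le\frac{1+\delta/r}{1-4\delta^2/r^2}\|\psi\|^2
 \le\Bigl(1+\frac{3\delta}r\Bigr)\|\psi\|^2.
\end{equation}

\step{Step 2. The equation for $m$ photons.}
Write $\Psi_m=a(z_1)\cdots a(z_m)\Psi$ and $\Psi_0=\Psi$. Let
$\Psi_{m-1}^{i}$ and $\Psi_{m-2}^{il}$ be the same vector with $a(z_i)$,
respectively $a(z_i)$ and $a(z_l)$, omitted. We claim that, for almost
every point of $\BC^m$, $\Psi_m$ is regular in the sense of
Appendix~\ref{app-pull} and
\begin{equation}\label{hierarchy}
 (K+\Sigma-L)\Psi_m=e\sum_{i}J(z_i)\Psi_{m-1}^i
 -e^2\sum_{i<l}R(z_i,z_l)\Psi_{m-2}^{il}.
\end{equation}
For $m=0$ this follows from $K\Psi=L\Psi\in D(K)$.

Assume the claim up to order $m$. By Lemma~\ref{lem-pull}, for almost
every $z\in\BC$ we have $a(z)\Psi_m\in D(K)$ and
\begin{align*}
 a(z)K\Psi_m&=(K+\omega(z))a(z)\Psi_m-eJ(z)\Psi_m,\\
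 a(z)J(z_i)\Psi_{m-1}^i&=J(z_i)a(z)\Psi_{m-1}^i-eR(z_i,z)\Psi_{m-1}^i.
\end{align*}
Apply $a(z)$ to \eqref{hierarchy} and insert these identities. By Fubini's
theorem, this gives \eqref{hierarchy} at order $m+1$, with $z_{m+1}=z$.

That equation writes $K\Psi_{m+1}$ as a sum of two kinds of terms. The
first are vectors in $D(K)$, acted on by $L$ or by bounded functions of
the electron positions. The second are the vectors $J(z_i)\Psi_m^i$, with
$\Psi_m^i$ regular. Both kinds lie in the space $\mathscr D$ of
Appendix~\ref{app-pull}, the second by Lemma~\ref{lem-pull}. Hence
$\Psi_{m+1}$ is regular, which completes the induction.

\step{Step 3. The recursion.}
Abbreviate $\omega_i=\omega(z_i)$ and $g_i=g(z_i)$. For $m\ge1$, let
$b_m=\|\Psi_m\|_\Sigma$. Define $b_{m-1}^i$ and $b_{m-2}^{il}$ in the same
way, each with the total frequency of its own variables, and use $b_0$ at
order zero. Since $\|L\|\le\Sigma/2$,
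\[
 \Re\dua{\Psi_m}{(K+\Sigma-L)\Psi_m}\ge\tfrac12\Sigma\,b_m^2.
\]
Pair \eqref{hierarchy} with $\Psi_m$. Lemma~\ref{lem-current},
\eqref{R-bound}, and the monotonicity of $\|\cdot\|_\Sigma$ give
\[
 b_m\le2\sqrt2\,\beta e\sum_ig_i\sqrt{\frac{\omega_i}\Sigma}\,b_{m-1}^i
 +Ne^2\sum_{i<l}g_ig_l\frac{\sqrt{\omega_i\omega_l}}\Sigma\,b_{m-2}^{il}.
\]
We have $\sum_i\sqrt{\omega_i/\Sigma}\le\sqrt m$ and
$\sum_{i<l}\sqrt{\omega_i\omega_l}\le\frac{m-1}2\Sigma$. Suppose that
$b_p\le b_0\sqrt{p!}\prod_{i=1}^p\kappa eg_i$ almost everywhere for all
$p<m$. Since $(m-1)\sqrt{(m-2)!}\le\sqrt{m!}$ for $m\ge2$, it follows that
\[
 b_m\le b_0\sqrt{m!}\,
 \Bigl(\frac{2\sqrt2\,\beta}\kappa+\frac N{2\kappa^2}\Bigr)
 \prod_{i=1}^m\kappa eg_i.
\]
Each term in the bracket is at most $\frac12$, so the bound holds for all
$m$. The first component of $\Psi_m$ is $a(z_1)\cdots a(z_m)\psi$, and
\eqref{b0} finishes the proof.
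\end{proof}

\subsection{Proof of Theorem~\ref{thm-stat}}

Let $\Gamma=\sum_\alpha p_\alpha|\Psi_\alpha\rangle\langle\Psi_\alpha|$ be
the spectral decomposition of an optimizer, with $p_\alpha>0$. Choose
potentials $(v_n,A_n)$ that approach the supremum in \eqref{dual}, and put
$K_n=H_e^{v_n,A_n}-E_e(v_n,A_n)\ge0$. By \eqref{decomp} and optimality,
$\Tr(K_n\Gamma)\to0$.

Fix $\alpha$, $0<r<1$ and $0<\delta\le r/4$. The vectors
$\psi_n=\one_{[0,\delta]}(K_n)\Psi_\alpha$ satisfy $\|\psi_n\|\le1$ and
\[
 \|\Psi_\alpha-\psi_n\|^2\le\frac{\Tr(K_n\Gamma)}{\delta p_\alpha}\to0.
\]
On each photon sector, $\psi\mapsto a(z_1)\cdots a(z_m)\psi$ is a bounded
map into $L^2(Z^m;\HC)$. Along a subsequence, every component of
$a(z_1)\cdots a(z_m)\psi_n$ therefore converges for almost every
$(z_1,\dots,z_m)$. The constants in Lemma~\ref{lem-low} do not depend on
the potentials. Fatou's lemma for the sum over sectors thus gives
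\[
 \|a(z_1)\cdots a(z_m)\Psi_\alpha\|^2
 \le\Bigl(1+\frac{3\delta}r\Bigr)m!\prod_{i=1}^m\kappa^2e^2g(z_i)^2
\]
almost everywhere on $\BC^m$. Let $\delta\downarrow0$ and then
$r\downarrow0$ along sequences, and average over $\alpha$. This is
\eqref{corr} with $C_N=\kappa^2$.

By \eqref{factorial}, the expectation of $\binom{\NC_B}{m}$ is at most
$M_B^m$. The bounds \eqref{exp} follow from
$\one_{\{n\ge m\}}\le\binom nm$ and $(1+t)^n=\sum_m\binom nmt^m$. \qed

\subsection{Proof of Theorem~\ref{thm-compare}}

Tensoring an electronic state with the vacuum preserves its pair and adds
$\frac N2e^2\|\hchi\|^2$ to its energy. This is the upper bound. For the
lower bound, put
\[
 \Theta=4\sqrt2\,\beta\kappa\int_Z\omega g^2\dd z
 =8\sqrt2\,\beta\kappa\,\|\sqrt{1+\omega}\,\hchi\|^2.
\]
By \eqref{dual} at couplings $e$ and $0$, it suffices to prove that
\begin{equation}\label{E-compare}
 E_0(v,A)\le E_e(v,A)+\Theta e^2
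\end{equation}
for all potentials. We fix $v$ and $A$ and drop them from the notation.

\step{Step 1. A trial state for a smaller coupling.}
For $0<r<1$, choose a unit vector $\psi\in\ran\one_{[0,r/4]}(K)$. These
vectors are regular, and they are bounded in $\QC$ uniformly in $r$.
Lowering the coupling by $\tau\in[0,e]$ replaces $V_n$ by
$V_n+\tau\AF(x_n)$. Hence
\begin{equation}\label{trial}
 E_{e-\tau}\le E_e+\frac r4+\tau\sum_n\Re\dua{V_n\psi}{\AF(x_n)\psi}
 +\frac{\tau^2}2\sum_n\|\AF(x_n)\psi\|^2.
\end{equation}
Let $\AF_\BC$ be the field built from $\one_\BC G_x$. By
\eqref{field-bound} and \eqref{form-factor},
$\|(\AF-\AF_\BC)(x_n)\psi\|\to0$ as $r\downarrow0$. We may therefore
replace $\AF$ by $\AF_\BC$ in \eqref{trial}, with an error that vanishes
in this limit.

\step{Step 2. The two field terms.}
Lemma~\ref{lem-low} with $m=1$ gives
$\dua{\psi}{\NC_\BC\psi}\le2\kappa^2e^2\|g\|^2$. Together with
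$\|\AF_\BC(x_n)\psi\|\le2\|\hchi\|\,\|(\NC_\BC+1)^{1/2}\psi\|$, this yields
\[
 \frac12\sum_n\|\AF_\BC(x_n)\psi\|^2
 \le D_e:=2N\|\hchi\|^2\bigl(1+2\kappa^2e^2\|g\|^2\bigr).
\]
In the linear term, move the creation operator to the left and use
\eqref{pull-V}:
\[
 \sum_n\Re\dua{V_n\psi}{\AF_\BC(x_n)\psi}
 =\int_\BC\Bigl(2\Re\dua{a(z)\psi}{J(z)\psi}
 -\frac{eN}2|\hchi(k)|^2\Bigr)\dd z.
\]
Lemmas~\ref{lem-current} and~\ref{lem-low}, with $\Sigma=\omega=\omega(z)$,
give
\[
 |\dua{a(z)\psi}{J(z)\psi}|
 \le\sqrt2\,\beta g\omega\,\|a(z)\psi\|_\omega\|\psi\|_\omega
 \le2\sqrt2\,\beta\kappa e\,\omega g^2.
\]
The linear term is therefore at most $e\Theta$.

\step{Step 3. Iteration in the coupling.}
Letting $r\downarrow0$ in \eqref{trial}, we obtain
$E_{e-\tau}\le E_e+\tau e\Theta+\tau^2D_e$. Here $\Theta$ is independent
of $e$, and $D_e$ increases with $e$. Apply this inequality with
$\tau=e/p$ at the couplings $e,\,e-\tau,\dots,\tau$, and add the results.
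This gives $E_0\le E_e+\Theta e^2+e^2D_e/p$. Letting $p\to\infty$ proves
\eqref{E-compare}. \qed

\subsection{Proof of Theorem~\ref{thm-exist} and
Proposition~\ref{prop-uv}}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
By Theorem~\ref{thm-CLPT}, each of (i) and (ii) is equivalent to
$F^{e,\chi}(\rho,j)<\infty$. By Theorem~\ref{thm-rep}, (iii) is equivalent
to $F_\VR(\rho,j)<\infty$. These two conditions coincide by
\eqref{compare}. The bounds follow from \eqref{compare}, \eqref{T-VR} and
\eqref{two-sided}. The last assertion uses only the upper bound in
\eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-uv}]
For $l\ge1$, let $k_l=16^l\mathbf e_1$. Let $\hchi=1/l$ on
$B(k_l,1)\cup B(-k_l,1)$, and $\hchi=0$ elsewhere. Then
\eqref{form-factor} holds. The function
\[
 f(k,\lambda)=\sum_ll^{-1}4^{-l}\one_{B(k_l,1)}(k)\,
 \epsilon_\lambda(k)\cdot\mathbf e_2
\]
lies in $D(\sqrt\omega)$. Let $\rho$ be a centered Gaussian of mass $N$.
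Tensor an electronic state of finite energy representing $(\rho,0)$ with
the coherent state obtained by applying $W(f)$ to the vacuum. The result
lies in $\mathcal D$. By \eqref{weyl-A}, its combined current density is
$j=-e\rho c_f$, where
\[
 \mathbf e_2\cdot c_f(x)=\sqrt2\sum_ll^{-2}4^{-l}
 \int_{B(k_l,1)}\Bigl(1-\frac{(k\cdot\mathbf e_2)^2}{|k|^2}\Bigr)
 \cos(k\cdot x)\dd k.
\]
Since $\widehat\rho>0$, all terms contribute to
$\mathbf e_2\cdot\widehat j(k_l)$ with the same sign. The $l$th term alone
gives $|\mathbf e_2\cdot\widehat j(k_l)|\ge c\,e\,l^{-2}4^{-l}$ with
$c>0$. The continuous function $k\times\widehat j(k)$ is thus unbounded,
and $\curl j\notin L^1$.
\end{proof}

\appendix

\section{Hardy fields and coherent states}\label{app-hardy}

The first lemma is the maximal-function argument of \cite{CLMS}, in the
form used above.

\begin{lemma}\label{lem-osc}
For $f\in H^1(\RR^3)$ and $g\in L^2(\RR^3)$,
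$\|\OC(f,g)\|_1\le C\|\nabla f\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator, and put
$M_*g=(M|g|^{3/2})^{2/3}$. Since $M$ is bounded on $L^{4/3}$, we have
$\|M_*g\|_2\le C\|g\|_2$. Let $x$ be a Lebesgue point of $f$, let
$B=B(x,r)$, and let $f_B$ be the mean of $f$ over $B$. The
Sobolev--Poincar\'e inequality gives
\[
 \Bigl(\frac1{|B|}\int_B|f-f_B|^3\Bigr)^{1/3}\le Cr\,M_*(\nabla f)(x).
\]
Summing this estimate over the balls $B(x,2^{-n}r)$ gives
$|f(x)-f_B|\le CrM_*(\nabla f)(x)$. H\"older's inequality with exponents
$3$ and $\frac32$ now yields $\OC(f,g)\le CM_*(\nabla f)\,M_*g$.
Cauchy--Schwarz concludes the proof.
\end{proof}

The next lemma solves the representability problem at constant density.
Its first two steps write a divergence-free Hardy field as a sum of
Jacobians. This is a known decomposition \cite{CLMS,LM}, and we include a
proof in the form we need. The last step is the coherent-state device of
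\cite[Lemma~C.3]{CLPT}, used with infinitely many modes.

\begin{lemma}\label{lem-tag}
Let $w\in L^2(\RR^3;\RR^3)$ with $\curl w\in\Har$, and let $\mathcal V$ be
the bosonic Fock space over $\ell^2$. There is a
$t\in H^1_{\mathrm{loc}}(\RR^3;\mathcal V)$ with $\|t\|=1$ and
\[
 \Im\dua{t}{\nabla t}=w,\qquad \|\nabla t\|^2=|w|^2+\sigma,\qquad
 \sigma\ge0,\qquad \int\sigma\le C\|\curl w\|_{\Har}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. A potential made of localized pieces.}
Decompose $b=\curl w$ as in \eqref{atoms}. For an atom $b_i$ on the ball
$B(x_0,\ell)$, let $\xi_i=\curl((4\pi|x|)^{-1}*b_i)$. Plancherel's theorem
gives $\|\nabla\xi_i\|_2\le C\ell^{-3/2}$, and a direct estimate gives
$|\xi_i|\le C\ell^{-2}$. Since $\int b_i=0$, we also have
\[
 |\xi_i(x)|\le\frac{C\ell}{|x-x_0|^3},\qquad
 |\nabla\xi_i(x)|\le\frac{C\ell}{|x-x_0|^4}\qquad(|x-x_0|\ge2\ell).
\]
Put $R_m=2^{m+2}\ell$. Take a smooth partition of unity
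$(\vartheta_m)_{m\ge0}$ with $\vartheta_m$ supported in $B(x_0,R_m)$ and
$|\nabla\vartheta_m|\le C/R_m$, such that $\vartheta_m=0$ on
$B(x_0,R_m/4)$ for $m\ge1$. The preceding bounds give
$R_m^{3/2}\|\nabla(\vartheta_m\xi_i)\|_2\le C2^{-m}$.

Enumerate the nonzero fields $\lambda_i\vartheta_m\xi_i$ as $(\eta_p)$.
Each $\eta_p$ belongs to $H_0^1(B(x_p,r_p))$ for some ball, and
\begin{equation}\label{pieces}
 \sum_pr_p^{3/2}\|\nabla\eta_p\|_2\le C\|b\|_{\Har}.
\end{equation}
By the H\"older and Sobolev inequalities,
$\|\eta_p\|_{3/2}\le Cr_p^{3/2}\|\nabla\eta_p\|_2$. Hence
$\eta=\sum_p\eta_p=\sum_i\lambda_i\xi_i$ converges in $L^{3/2}$. The
Fourier transform of $\curl\xi_i$ is the projection of $\widehat{b_i}(k)$
onto $k^\perp$. The series $\sum_i\lambda_i\widehat{b_i}$ converges
uniformly to $\widehat b$, and $k\cdot\widehat b(k)=0$. Therefore
$\curl\eta=b$.

\step{Step 2. Factorization.}
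Fix a real $\vartheta\in C_c^\infty(\RR^3)$ equal to one on $B(0,1)$. Put
$s_p^2=r_p^{3/2}/\|\nabla\eta_p\|_2$, and for $\mu=1,2,3$ set
\[
 f_{p\mu}=s_p\eta_p^\mu,\qquad
 g_{p\mu}(x)=s_p^{-1}(x-x_p)^\mu\,
 \vartheta\Bigl(\frac{x-x_p}{r_p}\Bigr).
\]
Then $\sum_\mu f_{p\mu}\nabla g_{p\mu}=\eta_p$ and
\[
 \|\nabla f_{p\mu}\|_2^2+\|\nabla g_{p\mu}\|_2^2
 \le Cr_p^{3/2}\|\nabla\eta_p\|_2.
\]
Let $h=2^{-1/2}(f_{p\mu}+\ii g_{p\mu})_{p,\mu}$. By \eqref{pieces} and the
Sobolev inequality, $h\in L^6(\RR^3;\ell^2)$ and
$\int\|\nabla h\|^2\le C\|b\|_{\Har}$. Moreover,
\[
 \Im\dua{h}{\nabla h}=\eta-\frac12\nabla\sum_{p,\mu}f_{p\mu}g_{p\mu}
 \in L^{3/2}.
\]
Thus $w-\Im\dua{h}{\nabla h}$ is curl-free and locally in $L^{3/2}$. It
equals $\nabla S$ for a real $S\in W^{1,3/2}_{\mathrm{loc}}$.

\step{Step 3. Coherent states.}
Set
\[
 t=e^{\ii S}e^{-\|h\|^2/2}\bigoplus_{n\ge0}\frac{h^{\otimes n}}{\sqrt{n!}}.
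\]
This is a unit vector. It is a smooth function of
$(S,h)\in\RR\times\ell^2$, with derivative bounded on bounded sets. On
almost every line parallel to a coordinate axis, $S$ and $h$ are locally
absolutely continuous, and hence so is $t$. The overlap of two such
vectors is
\[
 \exp\bigl(\ii(S'-S)-\tfrac12\|h-h'\|^2+\ii\Im\dua{h}{h'}\bigr).
\]
Differentiating it along these lines gives
\[
 \dua{t}{\partial_\mu t}
 =\ii\bigl(\partial_\mu S+\Im\dua{h}{\partial_\mu h}\bigr)=\ii w^\mu,
 \qquad \|\partial_\mu t\|^2=(w^\mu)^2+\|\partial_\mu h\|^2.
\]
The last expression is integrable, so $t\in H^1_{\mathrm{loc}}$. The lemma
follows with $\sigma=\|\nabla h\|^2$.
\end{proof}

\section{The pull-through formula}\label{app-pull}

The pull-through formula is classical \cite{BFS,GLL,Hiroshima}. We need it
for singular potentials and for vectors that are not eigenvectors, so we
derive it from the Weyl relations.

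We keep the notation of Section~\ref{sec-low} and work on $\HC$ or on
$\HC\otimes\ell^2$. Let $\mathscr D$ be the space of vectors with
$\int_\BC\|a(z)\psi\|^2\dd z<\infty$, that is,
$\mathscr D=D(\NC_\BC^{1/2})$. We use the same notation for vectors that
are not antisymmetric in the electrons. Since $\NC_\BC\le H_\rad/r$, we
have $D(K)\subset\QC\subset\mathscr D$. Call $\psi$ \emph{regular} if
$\psi\in D(K)$ and $K\psi\in\mathscr D$.

\begin{lemma}\label{lem-pull}
If $\psi$ is regular, then the components of $V_n\psi$ lie in
$\mathscr D$. For almost every $z\in\BC$, $a(z)\psi\in D(K)$ and
\begin{align}
 (K+\omega(z))a(z)\psi&=a(z)K\psi+eJ(z)\psi,\label{pull-K}\\
 a(z)V_n\psi&=V_na(z)\psi-eG_{x_n}(z)\psi.\label{pull-V}
\end{align}
\end{lemma}

\begin{proof}
Let $f\in L^2(\BC)$ and $W_s=W(sf)$ for real $s$. The field
\[
 c_f(x)=\int_\BC\bigl(\overline{f(z)}G_x(z)
 +f(z)\overline{G_x(z)}\bigr)\dd z
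\]
is bounded, Lipschitz and divergence-free. By \eqref{weyl-A} and
\eqref{weyl-H}, for $\phi\in\QC$,
\[
 q(W_s\phi,W_s\psi)=q(\phi,\psi)+s\dua{\phi}{(T_1+sT_2)\psi},
\]
where $T_1=a^\dag(\omega f)+a(\omega f)-eJ[c_f]$ and $T_2$ is a bounded
operator. Take $\phi\in D(K)$ and use this identity with $W_{-s}\phi$ in
place of $\phi$:
\[
 \dua{K\phi}{W_s\psi}-\dua{\phi}{W_sK\psi}
 =s\dua{\phi}{W_s(T_1+sT_2)\psi}.
\]
Both $\psi$ and $K\psi$ lie in $\mathscr D$, which is contained in the
domain of the generator $a^\dag(f)-a(f)$. Differentiating at $s=0$ gives
\[
 \dua{K\phi}{(a^\dag(f)-a(f))\psi}-\dua{\phi}{(a^\dag(f)-a(f))K\psi}
 =\dua{\phi}{T_1\psi}.
\]
The same identity holds for $\ii f$, so its part antilinear in $f$ holds
separately:
\[
 \int_\BC\overline{f(z)}\Bigl[\dua{(K+\omega(z))\phi}{a(z)\psi}
 -\dua{\phi}{a(z)K\psi+eJ(z)\psi}\Bigr]\dd z=0.
\]
The bracket lies in $L^2(\BC)$, so it vanishes almost everywhere. One null
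set serves for all $\phi$ in a countable graph-dense subset of $D(K)$.
Since $K$ is self-adjoint, we conclude that $a(z)\psi\in D(K)$ and that
\eqref{pull-K} holds.

The right-hand side of \eqref{pull-K} is square integrable over $\BC$.
Hence $z\mapsto a(z)\psi$ is square integrable in the graph norm of $K$,
and so in the norm of $\QC$. Each photon component of \eqref{pull-V}
involves only three sectors of $\psi$, and there the identity is the
canonical commutation relation. Its right-hand side is square integrable
over $\BC$, which shows that $V_n\psi\in\mathscr D$.
\end{proof}

\end{document}
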